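\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vn}{VN}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\Mmax}{\mathfrak{M}_{\max}}
\newcommand{\Mmin}{\mathfrak{M}_{\min}}

\begin{document}

\title[Transference of reduced spectral synthesis]
{A short proof of the transference theorem for reduced spectral synthesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Shulman, Todorov and Turowska
that identifies reduced local spectral synthesis of a closed set $E$ in a second
countable locally compact group with compact operator synthesis of
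$E^*=\{(s,t):ts^{-1}\in E\}$. The difficult implication is derived from one
integral identity, which is verified by Fubini's theorem. We use no irreducible
representations, no theory of Schur or completely bounded multipliers, and no
crossed products.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A closed subset $E$ of a locally compact group $G$ satisfies \emph{spectral
synthesis} when it is the null set of only one closed ideal of the Fourier algebra
$A(G)$. W. Arveson \cite{arv} discovered a parallel notion in invariant subspace
theory, now called \emph{operator synthesis}. One passes from the first setting to
the second by replacing $E$ with
$$E^*=\{(s,t)\in G\times G: ts^{-1}\in E\}.$$
That the two notions correspond in this way was proved by J. Froelich
\cite{froelich} for abelian groups and by N. Spronk and L. Turowska \cite{spt} for
compact groups. J. Ludwig and L. Turowska \cite{lt} treated all second countable
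groups, with local spectral synthesis in place of spectral synthesis.

V. S. Shulman, I. G. Todorov and L. Turowska \cite{red} weakened both notions by
testing them only on the reduced group C*-algebra and on the compact operators,
respectively. Their transference theorem \cite[Theorem 5.1]{red} states that, for
second countable $G$, a closed set $E$ is of \emph{reduced local spectral synthesis}
precisely when $E^*$ is of \emph{compact operator synthesis}. The purpose of this
note is to give a short proof of that theorem, in the same generality.

The difficulty lies in approximating a trace class kernel $h$ that vanishes on
$E^*$ by combinations of kernels $b(s)c(t)u(ts^{-1})$, where $u\in A(G)$ vanishes on
$E$. The proof in \cite{red} follows the method of \cite{spt,lt}, as developed by
M. Anoussis, A. Katavolos and I. G. Todorov \cite{akt}. One cuts $h$ down to a Schur
multiplier and integrates its translates against the coefficients of the
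irreducible representations of $G$, in two different ways. One of the resulting
families is identified with a family of completely bounded multipliers of $A(G)$,
the other is expanded in series in terms of it, and a density argument recovers $h$.
The earlier work closest to ours is \cite[Theorem 3.4]{tt}, a version for compact
operators of the annihilator formula \cite[Theorem 3.2]{akt}; its proof relies on
the same expansions. D. Andreou \cite[Section 6]{andreou} gave another proof of the
annihilator formula, based on his theory of crossed products of dual operator
spaces.

Like the authors of \cite{lt,akt,tt}, we form the functions
$x\mapsto\int a(r)h(r,xr)\,dr$. We let the weight $a$ run over the translates of a
single bump function, rather than over coefficients of representations. One further
integration, over the translation parameter, then returns a mollification of $h$.
This is formula (\ref{eq_rep}) below, and it replaces all the steps just described.
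Recovering an element from its averages by means of cut-off functions is a familiar
idea in the duality theory of crossed products, going back at least to
M. Landstad \cite{landstad}, although no result of that theory is needed here.
The passage from compact operators to the reduced C*-algebra is taken from
\cite[Theorem 4.6]{mult}, and the easier implication follows the outline of
\cite{red}. We prove what we need of both.

Section \ref{s_p} contains the definitions and the standard facts that we take for
granted. The reproducing formula is established in Section \ref{s_rep}, and the
transference theorem is deduced from it in Section \ref{s_tr}.

\smallskip

We write $\langle\cdot,\cdot\rangle$ for Banach space dualities, $(\cdot,\cdot)$ for
inner products and $\cl Y^\perp$ for the annihilator of a set $\cl Y$ in the dual
space. Numbered results of \cite{akt,red,tt} are quoted from the arXiv versions.

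\section{Preliminaries}\label{s_p}

Throughout, $G$ is a second countable locally compact group with modular function
$\Delta$, and integrals are taken over $G$ with respect to left Haar measure. The
bounded and the compact operators on $L^2(G)$ are denoted by $\cl B$ and $\cl K$, and
$M_a$ is the operator of multiplication by $a\in L^\infty(G)$.

Let $(\lambda_x\xi)(t)=\xi(x^{-1}t)$ and $\lambda(f)=\int f(x)\lambda_x\,dx$.
The norm closure of $\lambda(C_c(G))$ is $C_r^*(G)$, and its weak* closure is
$\vn(G)$. The Fourier algebra $A(G)$ consists of the functions
$u(x)=(\lambda_x\xi,\eta)$ with $\xi,\eta\in L^2(G)$, and $\|u\|$ is the infimum of
the corresponding products $\|\xi\|_2\|\eta\|_2$. By \cite{eym}, the pairing
$\langle S,u\rangle=(S\xi,\eta)$ makes $\vn(G)$ the dual of $A(G)$.
For a closed set $E\subseteq G$, put
\begin{align*}
I_c(E)&=\{u\in A(G)\cap C_c(G): u|_E=0\},\\
J_0(E)&=\{u\in A(G)\cap C_c(G): E\cap\supp u=\emptyset\}.
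\end{align*}
The operators in $\vn(G)$ whose support lies in $E$ are exactly those in
$J_0(E)^\perp$ \cite{eym}.

A subset of $G\times G$ is \emph{marginally null} if it lies in
$(Z\times G)\cup(G\times Z)$ for some null set $Z$. Write
$(f\otimes g)(s,t)=f(s)g(t)$. The projective tensor product
$\cl T(G)=L^2(G)\hat\otimes L^2(G)$ is the space of functions
$$h=\sum_{i} f_i\otimes g_i,\qquad \sum_i\|f_i\|_2\|g_i\|_2<\infty,$$
taken modulo marginally null sets. It embeds contractively and injectively into
$L^2(G\times G)$. Its dual is $\cl B$, under
$\langle T,f\otimes g\rangle=(Tf,\bar g)$, and
$$\langle M_cTM_b,h\rangle=\langle T,(b\otimes c)h\rangle,\qquad b,c\in L^\infty(G).$$
If $T_k\xi(t)=\int k(s,t)\xi(s)\,ds$ with $k\in L^2(G\times G)$, then
$\langle T_k,h\rangle=\iint kh$.

For every $x\in G$, the pair $(r,xr)$ avoids a given marginally null set for almost
all $r$, and the Cauchy--Schwarz inequality gives $\int|h(r,xr)|\,dr\le\|h\|$.
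We may therefore define
$$Ph(x)=\int h(r,xr)\,dr,\qquad h\in\cl T(G),\ x\in G.$$
Since $P(f\otimes g)(x)=(\lambda_xf,\bar g)$, the map $P$ is a contraction from
$\cl T(G)$ into $A(G)$, and
\begin{equation}\label{eq_P}
\langle S,Ph\rangle=\langle S,h\rangle,\qquad S\in\vn(G),\ h\in\cl T(G).
\end{equation}

Let $\kappa\subseteq G\times G$ be closed. The space $\Mmax(\kappa)$ consists of the
operators $T\in\cl B$ such that $M_{\chi_\beta}TM_{\chi_\alpha}=0$ for all measurable
rectangles $\alpha\times\beta$ that meet $\kappa$ in a marginally null set. It is the
largest weak* closed $L^\infty(G)$-bimodule with support $\kappa$. The smallest one
is
\begin{equation}\label{eq_min}
\Mmin(\kappa)=\{h\in\cl T(G): h=0\text{ on }\kappa,
\text{ up to a marginally null set}\}^\perp
\end{equation}
(see \cite[Theorems 4.3 and 4.4]{st1}). This description is part of the set-up of
\cite{red}, and serves as the definition in \cite{tt}. Apart from the inclusion
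$\Mmin(\kappa)\subseteq\Mmax(\kappa)$, it is all that we use from the theory of
operator synthesis.

\begin{definition}[\cite{red}]\rm
A closed set $E\subseteq G$ is of \emph{reduced local spectral synthesis} if every
operator in $C_r^*(G)\cap J_0(E)^\perp$ annihilates $I_c(E)$. A closed set
$\kappa\subseteq G\times G$ is of \emph{compact operator synthesis} if
$\Mmax(\kappa)\cap\cl K=\Mmin(\kappa)\cap\cl K$.
\end{definition}

\section{A reproducing formula}\label{s_rep}

For $u\in A(G)$, let $N(u)(s,t)=u(ts^{-1})$. We begin with a standard estimate
(compare \cite{bf}).

\begin{lemma}\label{l_N}
If $b,c\in C_c(G)$ and $u\in A(G)$ then $(b\otimes c)N(u)\in\cl T(G)$ and
$\|(b\otimes c)N(u)\|\le\|b\|_2\|c\|_2\|u\|$.
\end{lemma}

\begin{proof}
Write $u(x)=(\lambda_x\xi,\eta)$ and fix an orthonormal basis $(e_n)$ of $L^2(G)$.
Put $p_n(s)=(\lambda_s^*\xi,e_n)$ and $q_n(t)=(e_n,\lambda_t^*\eta)$.
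By Parseval's identity, for all $s,t\in G$,
$$u(ts^{-1})=\sum_np_n(s)q_n(t),\qquad \sum_n|p_n(s)|^2=\|\xi\|_2^2,\qquad
\sum_n|q_n(t)|^2=\|\eta\|_2^2.$$
Hence $(b\otimes c)N(u)=\sum_n bp_n\otimes cq_n$ everywhere, and
$\sum_n\|bp_n\|_2\|cq_n\|_2\le\|b\|_2\|\xi\|_2\|c\|_2\|\eta\|_2$
by the Cauchy--Schwarz inequality.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{p_rep}
Suppose that $h\in\cl T(G)$ vanishes off $K\times K$, where $K\subseteq G$ is
compact. Then $h$ lies in the closed linear span of the functions
$$(b\otimes c)N\bigl(P((a\otimes1)h)\bigr),\qquad a,b,c\in C_c(G).$$
\end{proposition}

\begin{proof}
Fix $c\in C_c(G)$ with $c=1$ on $K$, and a non-zero $a\in C_c(G)$ with $a\geq0$.
For $y,z\in G$, set
\begin{gather*}
a_z(s)=a(z^{-1}s),\qquad u_z=P((a_z\otimes1)h),\\
h_y(s,t)=h(sy,ty),\qquad w(y)=\int a(z^{-1})a(z^{-1}y)\,dz.
\end{gather*}
We claim that
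\begin{equation}\label{eq_rep}
\int (a_z\otimes c)N(u_z)\,dz=(1\otimes c)\int w(y)\,h_y\,dy .
\end{equation}

Both integrands are continuous, compactly supported $\cl T(G)$-valued functions.
On the left, this follows from Lemma \ref{l_N}, because $z\mapsto a_z$ is continuous
in the uniform norm and in $L^2(G)$, and $u_z=0$ unless $z\in K(\supp a)^{-1}$.
On the right, it holds because $w\in C_c(G)$ and right translation is strongly
continuous on $L^2(G)$. As $\cl T(G)$ embeds into $L^2(G\times G)$, it is enough to
check (\ref{eq_rep}) pointwise. The substitution $r=sy$ gives
$$u_z(ts^{-1})=\int a(z^{-1}r)h(r,ts^{-1}r)\,dr=\int a(z^{-1}sy)h(sy,ty)\,dy,$$
and $y\mapsto h(sy,ty)$ is integrable. By Fubini's theorem and the substitution
$z\mapsto sz$,
\begin{align*}
\int a_z(s)u_z(ts^{-1})\,dz
&=\int\left(\int a(z^{-1}s)a(z^{-1}sy)\,dz\right)h(sy,ty)\,dy\\
&=\int w(y)h(sy,ty)\,dy.
\end{align*}
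Multiplying by $c(t)$ proves (\ref{eq_rep}).

The left hand side of (\ref{eq_rep}) belongs to the closed span in the statement.
The function $w$ is non-negative, non-zero and supported in
$(\supp a)^{-1}\supp a$. Scale $a$ so that $\int w=1$, and let $\supp a$ shrink to the
identity of $G$. The right hand side then converges in $\cl T(G)$ to
$(1\otimes c)h=h$.
\end{proof}

\begin{corollary}\label{c_min}
Let $E\subseteq G$ be closed and $T\in\cl B$. Then $T\in\Mmin(E^*)$ if and only if
$$\langle T,(b\otimes c)N(u)\rangle=0\quad
\text{for all } b,c\in C_c(G)\text{ and }u\in I_c(E).$$
\end{corollary}

\begin{proof}
The functions $(b\otimes c)N(u)$ vanish on $E^*$, so the condition is necessary by
(\ref{eq_min}). Conversely, assume it, and let $h\in\cl T(G)$ vanish on $E^*$ up to a
marginally null set. We must show that $\langle T,h\rangle=0$. Since
$\chi_{K\times K}h\to h$ in norm as the compact set $K$ increases to $G$, we may
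suppose that $h$ vanishes off some $K\times K$. For $a\in C_c(G)$, the function
$$P((a\otimes1)h)(x)=\int a(r)h(r,xr)\,dr$$
is zero when $x\in E$ and when $x\notin KK^{-1}$, so it belongs to $I_c(E)$.
Proposition \ref{p_rep} now gives $\langle T,h\rangle=0$.
\end{proof}

\section{Transference between the two notions of synthesis}\label{s_tr}

\begin{theorem}[{\cite[Theorem 5.1]{red}}]\label{th_main}
For a closed subset $E$ of a second countable locally compact group $G$, the
following conditions are equivalent:

(i) \ $E$ is of reduced local spectral synthesis;

(ii) $E^*$ is of compact operator synthesis.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) Let $T\in\Mmax(E^*)\cap\cl K$ and $b,c\in C_c(G)$.
By Lemma \ref{l_N}, the formula
$$\langle S,u\rangle=\langle T,(b\otimes c)N(u)\rangle,\qquad u\in A(G),$$
defines an operator $S\in\vn(G)$ with $\|S\|\le\|b\|_2\|c\|_2\|T\|$.

We first check that $S\in C_r^*(G)$. If $T$ is replaced in this formula by $T_k$,
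where $k\in C_c(G\times G)$, then the substitution $t=xs$ shows that the resulting
operator is $\lambda(f)$, where
$$f(x)=\int k(s,xs)b(s)c(xs)\Delta(s)\,ds$$
is continuous and compactly supported. Such operators $T_k$ are norm dense in
$\cl K$, so the norm estimate yields $S\in C_r^*(G)$.

Next, let $u\in J_0(E)$. The function $h=(b\otimes c)N(u)$ has compact support
disjoint from the closed set $E^*$. This support is covered by finitely many open
rectangles that miss $E^*$, and their union splits into finitely many disjoint Borel
rectangles $\alpha_j\times\beta_j$. Thus
$$\langle S,u\rangle=\langle T,h\rangle
=\sum_j\langle M_{\chi_{\beta_j}}TM_{\chi_{\alpha_j}},h\rangle=0.$$

We have shown that $S\in C_r^*(G)\cap J_0(E)^\perp$. By (i), $S$ annihilates
$I_c(E)$. Since $b$ and $c$ were arbitrary, Corollary \ref{c_min} gives
$T\in\Mmin(E^*)$.

\smallskip

(ii)$\Rightarrow$(i) Let $S\in C_r^*(G)\cap J_0(E)^\perp$ and $u\in I_c(E)$.
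We first check that $S\in\Mmax(E^*)$. Suppose that $\alpha\times\beta$ meets $E^*$ in
a marginally null set. After removing null sets from $\alpha$ and $\beta$, we may
assume that it misses $E^*$. If $f,g\in L^2(G)$ vanish off compact sets
$A\subseteq\alpha$ and $B\subseteq\beta$ respectively, then $P(f\otimes g)$ is
supported in the compact set $BA^{-1}$, which misses $E$. Hence
$(Sf,\bar g)=\langle S,P(f\otimes g)\rangle=0$. By inner regularity of Haar measure,
$M_{\chi_\beta}SM_{\chi_\alpha}=0$, as required.

Choose $b,c\in C_c(G)$ with $\int b=1$ and $c=1$ on $(\supp u)K$, where
$K=\supp b$. Then $h=(b\otimes c)N(u)$ satisfies
$$Ph(x)=u(x)\int b(r)c(xr)\,dr=u(x),\qquad x\in G.$$
The operator $T=SM_{\chi_K}$ belongs to $\Mmax(E^*)$, and it is compact. Indeed, $S$
is a norm limit of operators $\lambda(f)$ with $f\in C_c(G)$, and
$\lambda(f)M_{\chi_K}$ has the bounded, compactly supported kernel
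$\chi_K(s)\Delta(s)^{-1}f(ts^{-1})$. By (ii), $T\in\Mmin(E^*)$. Since $h$ vanishes on
$E^*$ and off $K\times G$, equations (\ref{eq_P}) and (\ref{eq_min}) give
\[
\langle S,u\rangle=\langle S,h\rangle=\langle T,h\rangle=0. \qedhere
\]
\end{proof}

\begin{remark}\rm
{\bf (i)} Replace $\cl K$ by $\cl B$ and $C_r^*(G)$ by $\vn(G)$ in the proof above,
and omit the two checks that involve compact operators. What remains proves the
theorem of Ludwig and Turowska \cite{lt}: $\Mmax(E^*)=\Mmin(E^*)$ if and only if
$I_c(E)\subseteq\overline{J_0(E)}$.

\smallskip

{\bf (ii)} Proposition \ref{p_rep} also gives the harder half of the annihilator
formula \cite[Theorem 3.2]{akt}. Let $J\subseteq A(G)$ be a closed ideal, and suppose
that $h\in\cl T(G)$ annihilates the $L^\infty(G)$-bimodule generated by $J^\perp$.
By (\ref{eq_P}) and the Hahn--Banach theorem,
$P((a\otimes1)\chi_{K\times K}h)\in J$ for all $a\in C_c(G)$ and all compact $K$.
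Hence $h$ lies in the closed span of the functions $(b\otimes c)N(u)$ with
$b,c\in C_c(G)$ and $u\in J$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{andreou}
{\sc D. Andreou},
{\it Crossed products of dual operator spaces and a characterization of groups with
the approximation property}, arXiv:2004.07169.

\bibitem{akt}
{\sc M. Anoussis, A. Katavolos and I. G. Todorov},
{\it Ideals of $A(G)$ and bimodules over maximal abelian selfadjoint algebras},
J. Funct. Anal. 266 (2014), 6473--6500; arXiv:1402.0721.

\bibitem{arv}
{\sc W. B. Arveson},
{\it Operator algebras and invariant subspaces},
Ann. of Math. (2) 100 (1974), 433--532.

\bibitem{bf}
{\sc M. Bo\.{z}ejko and G. Fendler},
{\it Herz-Schur multipliers and completely bounded multipliers of the Fourier algebra
of a locally compact group},
Boll. Un. Mat. Ital. A (6) 3 (1984), 297--302.

\bibitem{eym}
{\sc P. Eymard},
{\it L'alg\`ebre de Fourier d'un groupe localement compact},
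Bull. Soc. Math. France 92 (1964), 181--236.

\bibitem{froelich}
{\sc J. Froelich},
{\it Compact operators, invariant subspaces and spectral synthesis},
J. Funct. Anal. 81 (1988), 1--37.

\bibitem{landstad}
{\sc M. B. Landstad},
{\it Duality theory for covariant systems},
Trans. Amer. Math. Soc. 248 (1979), 223--267.

\bibitem{lt}
{\sc J. Ludwig and L. Turowska},
{\it On the connection between sets of operator synthesis and sets of spectral
synthesis for locally compact groups},
J. Funct. Anal. 233 (2006), 206--227.

\bibitem{mult}
{\sc V. S. Shulman, I. G. Todorov and L. Turowska},
{\it Sets of multiplicity and closable multipliers on group algebras},
J. Funct. Anal. 268 (2015), 1454--1508.

\bibitem{red}
{\sc V. S. Shulman, I. G. Todorov and L. Turowska},
{\it Reduced spectral synthesis and compact operator synthesis},
Adv. Math. 367 (2020), 107109; arXiv:1901.05832.

\bibitem{st1}
{\sc V. S. Shulman and L. Turowska},
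{\it Operator synthesis I. Synthetic sets, bilattices and tensor algebras},
J. Funct. Anal. 209 (2004), 293--331.

\bibitem{spt}
{\sc N. Spronk and L. Turowska},
{\it Spectral synthesis and operator synthesis for compact groups},
J. London Math. Soc. (2) 66 (2002), 361--376.

\bibitem{tt}
{\sc I. G. Todorov and L. Turowska},
{\it Transference and preservation of uniqueness}, arXiv:1609.03726.

\end{thebibliography}

\end{document}
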